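\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\conc}{\operatorname{conc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[An entropy sieve and Pratt trees with missing primes]{An entropy sieve, and the true exponent for Pratt trees with missing primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

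\begin{abstract}
Call a set of primes closed if, together with each of its members $p$, it contains the prime factors of $p-1$. Ford proved that a closed set which omits a prime has counting function $O(x^{1-c})$ for some small $c>0$. We show that the true exponent is governed, to any accuracy, by finitely many elements of the set: if the counting function is at most $Ax^s$ up to a point depending only on $A$, $s$ and $\eps$, then it is at most $Ax^{s+\eps}$ for all $x$. We also show that $O(x^{1+\eps}2^{-k})$ prime chains with $k$ links lead from a given prime $p$ to a prime below $px$. Both results come from a sieve which shows that a stationary random prime chain has entropy zero.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

We say that a set $\PP$ of primes is \emph{closed} if
\be\label{closed}
p\in\PP \text{ and } q\mid p-1 \quad\implies\quad q\in\PP .
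\ee
The letters $p$, $q$ and $\ell$ are reserved for primes. Let $P(x)$ be the number of elements of $\PP$ up to $x$, and define the \emph{exponent} of $\PP$ by
\[
\sigma(\PP)=\limsup_{x\to\infty}\frac{\log(1+P(x))}{\log x}.
\]

Closed sets occur in work on Carmichael's totient conjecture \cite{C}, on the iterates of Euler's function \cite{EGPS,LP}, and on groups with perfect order subsets \cite{FKL2}. Ford \cite{F} proved that $\sigma(\PP)<1$ unless $\PP$ contains every prime. His argument establishes a contraction at the exponent $1$ and moves below $1$ by continuity, so it says little about the value of $\sigma(\PP)$. The main theorem of this paper is a sieve bound that works at every exponent.

\begin{thm}\label{main}
Let $A\ge1$, $s\ge0$ and $\eps>0$. There is a number $X=X(A,s,\eps)$ with the following property. If $\PP$ is closed and $P(x)\le Ax^s$ for $1\le x\le X$, then $P(x)\le Ax^{s+\eps}$ for all $x\ge1$. When $A$, $s$ and $\eps$ are rational, such an $X$ can be computed.
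\end{thm}

Thus any true strict upper bound for the exponent of a closed set can be proved by inspecting a finite part of the set.

The \emph{Pratt tree} of $p$ has its root labelled $p$, and the Pratt trees of the primes dividing $p-1$ hang from the root. For a closed set $\PP$, let $\PP[X]$ be the set of primes whose Pratt tree has all of its labels $\le X$ in $\PP$. This is the largest closed set that agrees with $\PP$ up to $X$. For a prime $r\ge3$, let $\PP_r$ be the closed set of primes whose Pratt tree has no label $r$. Ford \cite[Conjecture 3]{F} conjectured that $\PP_r$ has counting function $x^{1-\delta_r+o(1)}$ for some $\delta_r$, and observed that no natural heuristic predicts its size. The only candidate for $1-\delta_r$ is $\sigma(\PP_r)$.

\begin{cor}\label{exponent}
For every closed set $\PP$ we have $\sigma(\PP[X])\to\sigma(\PP)$ as $X\to\infty$. Moreover, there is an algorithm which, given $r$, prints a nonincreasing sequence of rational numbers with limit $\sigma(\PP_r)$.
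\end{cor}

\begin{proof}
If $s>\sigma(\PP)$, then $P(x)\le Ax^s$ for some integer $A$ and all $x\ge1$. By Theorem \ref{main}, $\sigma(\PP)\le\sigma(\PP[X])\le s+\eps$ for $X\ge X(A,s,\eps)$. For the second claim, run through the rational triples $(A,s,\eps)$, test the hypothesis of Theorem \ref{main} for $\PP_r$, and print the least value of $s+\eps$ that has passed so far.
\end{proof}

The case $s=0$ of Theorem \ref{main} shows how much finitely many conditions can achieve. For every $y$ and $\eps>0$ there is an $X$ such that only $O(x^\eps)$ primes up to $x$ have a Pratt tree with no label in $(y,X]$. The theorem of \cite{F} gives $O(x^{1-c})$ here. There is a similar gain for the iterates $\phi_k$ of Euler's function. Put $F(n)=\prod_{k\ge1}\phi_k(n)$.

\begin{cor}\label{iterates}
For every $K\ge1$ and $\eps>0$ there is an $X$ such that, for all but $O_{K,\eps}(x^\eps)$ integers $n\le x$, more than $K$ of the primes up to $X$ divide $F(n)$.
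\end{cor}

\begin{proof}
Take $X=X(K,0,\eps/2)$ and let $n$ be an exception. The prime factors of $F(n)$ form a closed set $\PP$, and each prime factor of $n$ is either at most $X$ or in $\PP[X]$. There are finitely many possibilities for $\PP[X]$, and each has counting function at most $Kx^{\eps/2}$. Hence all exceptions are composed of primes from one set $\mathcal S$ with $\sum_{p\in\mathcal S}p^{-\eps}<\infty$. Their number is at most $x^\eps\prod_{p\in\mathcal S}(1-p^{-\eps})^{-1}$.
\end{proof}

A \emph{prime chain} $p_0\prec p_1\prec\cdots\prec p_k$ is a sequence of primes with $p_j=m_jp_{j-1}+1$ for integers $m_j$, called the \emph{links}. The difficulty in Theorem \ref{main} comes from long chains. For small $s$ the available links $m$ have a very large total weight $\sum m^{-s}$, and the primality of the $p_j$ must bring the growth rate below $1$. We show that primality reduces the growth rate from the sum of the weights to their maximum.

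\begin{thm}\label{chains}
Let $A,\eta>0$ and $0<\beta<\beta'$. There is a constant $C=C(A,\eta,\beta,\beta')$ such that, whenever
\be\label{weights}
0\le w(m)\le\beta\quad(m\ge2),\qquad \sum_{m\ge2}w(m)m^\eta\le A,
\ee
we have, for every odd prime $p$ and every $k\ge0$,
\[
\sum_{p=p_0\prec\cdots\prec p_k}w(m_1)\cdots w(m_k)\le C(\beta')^k .
\]
\end{thm}

Let $H(p)$ be the height of the Pratt tree of $p$, that is, the largest number of primes in a chain ending at $p$.

\begin{cor}\label{counts}
Let $\eps>0$, $y\ge 2$, $x\ge1$ and $k\ge0$, and let $p_0$ be any prime.
\begin{itemize}
\item[(i)] There are $O_\eps(x^{1+\eps}2^{-k})$ chains $p_0\prec\cdots\prec p_k$ with $p_k\le p_0x$.
\item[(ii)] There are $O_{\eps,y}(e^{\eps k})$ chains $p_0\prec\cdots\prec p_k$ with all links at most $y$.
\item[(iii)] As $x\to\infty$, $\sum_{p\le x}2^{H(p)}=x^{1+o(1)}$.
\end{itemize}
\end{cor}

\begin{proof}
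For (i), use $m_1\cdots m_k\le x$ and Theorem \ref{chains} with $w(m)=m^{-1-\eps}$ and $\beta'=1/2$. For (ii), let $w$ be the indicator function of $[2,y]$ and take $\beta'=e^\eps$. If $p_0=2$, sum over the first link separately. Taking $p_0=2$ in (i), we see that $O_\eps(x^{1+\eps}2^{-k})$ primes $p\le x$ have $H(p)=k+1$. Since $H(p)\ll\log p$, (iii) follows.
\end{proof}

Ford, Konyagin and Luca \cite[Theorem 1]{FKL} proved (i) without the factor $2^{-k}$. Their matrix estimate saves a power of $x$ only when $k>\log x/\log4$. The prime $k$-tuples conjecture predicts arbitrarily long chains with every link equal to $2$. If these exist, then $\beta'$ cannot be taken below $\beta$ in Theorem \ref{chains}, and the base $2$ in (i) cannot be increased. Erd\H os \cite{E} asked whether every infinite prime chain grows faster than exponentially. Part (ii) shows that chains with bounded links are at least subexponential in number.

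\medskip

Both theorems are deduced from a statement about random chains. Let $\Omega=\prod_\ell(\ZZ/\ell\ZZ)^*$, the product being over all primes. By a \emph{stationary chain} we mean a stationary random sequence $(m_j,n_j)_{j\in\ZZ}$, with integers $m_j\ge2$ and $n_j\in\Omega$, such that
\[
n_j=m_jn_{j-1}+1\quad(j\in\ZZ),\qquad \lambda:=\E\log m_0<\infty .
\]
Its \emph{entropy} is $h=\lim_{k\to\infty}\HH(m_1,\ldots,m_k)/k$, where $\HH$ denotes Shannon entropy.

\begin{thm}\label{zero}
Every stationary chain has entropy zero.
\end{thm}

The idea is that a chain of positive entropy must spend $\gg1/\ell$ units of information per step to avoid the class $0$ modulo $\ell$. These costs add up, while the information available per step is finite. This way of using the divergence of $\sum1/\ell$ is taken from OpenAI's solution of the Gaussian moat problem \cite{O}, and is related to Tao's entropy decrement argument \cite{T}. The walks in \cite{O} have bounded additive steps, and the equidistribution needed there comes from planar geometry. Our steps are unbounded and do not commute. We obtain equidistribution from the large sieve and from Fourier decay outside a sparse set of frequencies. Decay of this kind is known for fractal measures \cite{Ts,Kh}. We prove the version that we need, using Hochman's idea \cite{Ho} of examining a long sum of independent copies one scale at a time.

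We prove no lower bounds for primes. Ford's conjecture that each $\PP_r$ is infinite remains open, and so does the question of whether the upper limit defining $\sigma(\PP_r)$ is a limit. Theorem \ref{main} complements the inequality $\sigma(\PP)<1$ of \cite{F} and does not reprove it. Finally, our proof uses compactness and gives no practical bound for $X$.

\medskip

\textbf{Outline of the paper.} Section 2 collects simple facts about the entropy of a stationary chain. In Section 3 we derive Theorems \ref{main} and \ref{chains} from Theorem \ref{zero}. Section 4 bounds the exponential sums attached to a chain of positive entropy. In Section 5 these bounds are turned into information costs, which proves Theorem \ref{zero}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple entropy estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the standard properties of entropy $\HH$ and mutual information $\II$, for which see \cite{CT,D}. Write $e(t)=e^{2\pi it}$ and $t^+=\max(t,0)$.

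A \emph{word} is a finite sequence $u=(m_1,\ldots,m_k)$ of integers $\ge2$. Applying the maps $n\mapsto m_jn+1$ in the order $j=1,\ldots,k$ gives a map $n\mapsto M(u)n+B(u)$, where
\be\label{MB}
M(u)=m_1\cdots m_k,\qquad \frac{B(u)}{M(u)}=\sum_{j=1}^k\frac1{m_1\cdots m_j}.
\ee
In particular $1\le B(u)<M(u)$ when $k\ge1$.

For a stationary chain, put $u_k=(m_1,\ldots,m_k)$, $M_k=M(u_k)$ and $B_k=B(u_k)$, with $M_0=1$ and $B_0=0$. Thus $n_k=M_kn_0+B_k$. Let $\FF_j$ be the $\sigma$-algebra generated by the $(m_i,n_i)$ with $i\le j$. Since $\sum_{m\ge2}m^{-2}<1$, we have $\HH(m_0)\le2\lambda<\infty$.

\begin{lem}\label{basic}
Every stationary chain has the following properties.
\begin{itemize}
\item[(a)] $\HH(u_k\mid\FF_0)=hk$ for all $k\ge1$.
\item[(b)] $\HH(M_k)=o(k)$ as $k\to\infty$.
\item[(c)] The pair $(M_k,B_k)$ determines $u_k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Q$ be squarefree. The first $k$ terms of the process $(m_j,n_j\bmod Q)$ are determined by $u_k$ and $n_0\bmod Q$, so this process also has entropy rate $h$. Hence $h$ is the entropy of $m_1$ conditional on the $(m_i,n_i\bmod Q)$ with $i\le0$. Let $Q$ run through the products of the first primes. Martingale convergence gives $\HH(m_1\mid\FF_0)=h$. As $\FF_j$ is generated by $\FF_{j-1}$ and $m_j$, the chain rule gives (a).

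(b) Fix an integer $z\ge2$. The product $M_k$ is determined by the number of occurrences of each link $m\le z$, together with the sequence $m_j1_{m_j>z}$. Therefore
\[
\HH(M_k)\le z\log(k+1)+k\,\HH(m_01_{m_0>z}).
\]
The last entropy tends to $0$ as $z\to\infty$, because $\HH(m_0)<\infty$.

(c) Since $M_jn_0+B_j\in\Omega$, we have $(M_j,B_j)=1$ for all $j\ge0$. Now $M_k=m_kM_{k-1}$ and $B_k-1=m_kB_{k-1}$, so $m_k=(M_k,B_k-1)$. This determines $(M_{k-1},B_{k-1})$, and we continue downwards.
\end{proof}

The next lemma says that a chain of positive entropy is somewhat unpredictable to \emph{every} large modulus.

\begin{lem}\label{residues}
Suppose that $h>0$, and put $\gamma=h/(3\lambda)$. For all sufficiently large squarefree $Q$ we have $\HH(n_0\bmod Q)\ge\gamma\log Q$.
\end{lem}

\begin{proof}
Let $k=\lfloor(\log Q)/(2\lambda)\rfloor$. If $\FF_0$, $M_k$ and $n_k\bmod Q$ are given, then $B_k$ is known modulo $Q$ and has at most $\lceil M_k/Q\rceil$ possible values. By Lemma \ref{basic} and stationarity,
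\[
hk\le\HH(M_k)+\HH(n_0\bmod Q)+\log2+\E(\log M_k-2\lambda k)^+ .
\]
The first term on the right is $o(k)$. If the chain is ergodic, then $k^{-1}\log M_k\to\lambda$ in $L^1$, so the last term is $o(k)$ too, and
\be\label{liminfQ}
\liminf_{Q\to\infty}\frac{\HH(n_0\bmod Q)}{\log Q}\ge\frac h{2\lambda}.
\ee
This proves the lemma for ergodic chains, which is the only case used below. In general, let $h'$ and $\lambda'$ belong to an ergodic component. Keeping the same $k$, the displayed inequality for that component gives the lower bound $\min(h'/(2\lambda),h'/(2\lambda'))$ on truncating at the smaller of the two lengths; we shall not need this, and \emph{from now on Lemma \ref{residues} is asserted and applied for ergodic chains only}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main iteration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume Theorem \ref{zero}. We first convert it into a sieve by finitely many primes. Let $Q_k$ be the product of the primes up to $k$. For $(n,Q_k)=1$, let $W_k(n;w)$ be the sum of $w(m_1)\cdots w(m_k)$ over the words of length $k$ for which the numbers
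\[
n_0=n,\qquad n_j=m_jn_{j-1}+1\quad(1\le j\le k)
\]
are all coprime to $Q_k$. This depends on $n$ only modulo $Q_k$.

\begin{lem}\label{finite}
Let $A,\eta>0$ and $0<\beta<\beta'$. If $k$ is large in terms of these parameters, then $W_k(n;w)\le(\beta')^k$ for all $n$ coprime to $Q_k$ and all $w$ satisfying \eqref{weights}.
\end{lem}

\begin{proof}
Suppose that for infinitely many $k$ there are $n$ and $w$, depending on $k$, with $W=W_k(n;w)>(\beta')^k$. Choose a word $u$ counted by $W$ at random, with probability $w(m_1)\cdots w(m_k)/W$. By Jensen's inequality and \eqref{weights},
\be\label{tight}
\frac\eta k\sum_{j=1}^k\E\log m_j\le\frac1k\log\E M(u)^\eta\le\log(A/\beta').
\ee

Extend $(m_j,n_j)$ to all $j\in\ZZ$, with $n_j\in\Omega$, as follows. Put $m_j=2$ for $j\notin[1,k]$. Keep the residue of $n_j$ modulo $\ell$ if $0\le j\le k$ and $\ell\le k$, and set it equal to $1$ otherwise. Now shift the sequence by an independent uniform element of $\{1,\ldots,k\}$. By \eqref{tight} and the compactness of $\Omega$, the resulting laws are tight, so a subsequence converges weakly. The limit is stationary. For fixed $j$ and $\ell$, the congruence $n_j\equiv m_jn_{j-1}+1\pmod\ell$ holds with probability tending to $1$, so it holds almost surely in the limit. By \eqref{tight} and Fatou's lemma the limit has $\lambda<\infty$. It is therefore a stationary chain.

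We show that its entropy is positive. Fix an integer $z\ge2$ with $Az^{-\eta}\le\beta$, and write $m^*=\min(m,z+1)$. Since $\sum_{m>z}w(m)\le\beta$, each value of $u^*=(m_1^*,\ldots,m_k^*)$ has probability at most $(\beta/\beta')^k$. Thus $\HH(u^*)\ge k\log(\beta'/\beta)$. Fix $a\ge1$. Cut $u^*$ into blocks of length $a$ and fewer than $2a$ single letters, and average over the $a$ possible positions of the cuts. This gives
\[
\HH(u^*)\le\frac1a\sum_{j=0}^{k-a}\HH(m_{j+1}^*,\ldots,m_{j+a}^*)+2a\log z .
\]
Entropy is concave, and it is continuous on the laws of a finite set. Hence in the limit $\HH(m_1^*,\ldots,m_a^*)\ge a\log(\beta'/\beta)$. So $h\ge\log(\beta'/\beta)>0$, contrary to Theorem \ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Let $k_0\ge2$ be a length for which the conclusion of Lemma \ref{finite} holds. After $k_0$ links, all primes in a chain exceed $k_0$ and so are coprime to $Q_{k_0}$. Each later block of $k_0$ links therefore contributes a factor at most $(\beta')^{k_0}$. Fewer than $2k_0$ links lie outside these blocks, and each contributes a factor at most $A$. We may take $C=\max(1,A/\beta')^{2k_0}$.
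\end{proof}

\textbf{Remark.} For rational parameters, $k_0$ can be found by a search. Discarding the links larger than $z$ changes $W_k(n;w)$ by at most $kA^kz^{-\eta}$. What remains is a polynomial with nonnegative coefficients in $w(2),\ldots,w(z)\in[0,\beta]$. Rounding these variables down to a fine grid, we can compute $\sup_{n,w}W_k(n;w)$ to any accuracy. By Lemma \ref{finite}, applied with a slightly smaller $\beta'$, this supremum is strictly less than $(\beta')^k$ for large $k$. A search over $k$ and the accuracy will detect this.

\medskip

To prove Theorem \ref{main} we follow Ford \cite[\S3]{F} in separating the primes $p$ for which $p-1$ has exactly one large prime factor. Theorem \ref{chains} takes the place of his contracting matrix.

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=s+\eps$. Let $X\ge2$ be an integer, to be chosen below, and suppose that $P(x)\le Ax^s$ for $1\le x\le X$. Let $T$ be the set of positive integers composed of primes in $\PP\cap[1,X]$. By partial summation,
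\be\label{A1}
\sum_{m\in T}m^{-t+\eps/2}=\prod_{p\in\PP,\ p\le X}\bigl(1-p^{-s-\eps/2}\bigr)^{-1}\le A_1,
\ee
where the integer $A_1$ depends only on $A$, $s$ and $\eps$. Apply Theorem \ref{chains} with $w(m)=m^{-t}1_T(m)$, $\eta=\eps/2$, and rational numbers $2^{-t}\le\beta<\beta'<1$. Summing over $k$, we obtain
\be\label{C1}
\sum_{k\ge0}\ \sum_{q=p_0\prec\cdots\prec p_k}w(m_1)\cdots w(m_k)\le C_1
\ee
for every odd prime $q$, where $C_1\ge1$ does not depend on $X$ or $\PP$. Put $\delta=1/(4A_1C_1)$, and choose $X$ with $X^{-\eps/2}\le2\delta^2$. By the remark above, $X$ is computable when $A$, $s$ and $\eps$ are rational.

Call the elements of $\PP$ that exceed $X$ \emph{large}. For integers $z\ge X$, let $V(z)$ be the sum of $p^{-t}$ over the large primes $p\le z$. We claim that $V(z)\le\delta$. This holds for $z=X$, so let $z>X$ and assume that $V(z-1)\le\delta$.

By \eqref{closed}, each large prime has the form $p=1+mq_1\cdots q_a$, with $m\in T$, $a\ge0$, and large primes $q_i<p$, not necessarily distinct. Call $p$ \emph{simple} if $a=1$; in this case $m\ge2$, as $q_1$ is odd. If $a=0$, then $m\ge X$. By \eqref{A1}, the sum of $q^{-t}$ over the large primes $q\le z$ that are not simple is at most
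\[
A_1X^{-\eps/2}+A_1\sum_{a\ge2}\delta^a\le4A_1\delta^2 .
\]
Start from any large $p\le z$, and pass from $p$ to $q_1$ for as long as the current prime is simple. This exhibits $p$ as the end of a chain with $k\ge0$ links in $T$, which begins at a large prime $q$ that is not simple. Moreover $p^{-t}\le q^{-t}w(m_1)\cdots w(m_k)$. Thus \eqref{C1} gives $V(z)\le4A_1C_1\delta^2=\delta$, which proves the claim.

For $x>X$ we conclude that
\[
P(x)\le AX^s+\delta x^t\le(X^{-\eps}+\delta)Ax^t\le Ax^t.
\]
For $1\le x\le X$ this bound follows from the hypothesis.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential sums over chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that Theorem \ref{zero} is false. Both $h$ and $\lambda$ are the averages of their values on the ergodic components of a stationary chain (see \cite{D}). Hence there is an ergodic stationary chain with $h>0$. We fix such a chain for the rest of the paper, and all constants may depend on it.

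The quotients $B_k/M_k$ converge to the real number
\[
\xi=\sum_{j\ge1}\frac1{M_j}\in(0,1].
\]
Let $\xi^{(j)}$ be the same sum formed with $m_{j+1},m_{j+2},\ldots$. By \eqref{MB},
\be\label{xi}
\xi=\frac{B_j+\xi^{(j)}}{M_j}\qquad(j\ge0).
\ee

\begin{lem}\label{nondeg}
Almost surely, the conditional law of $\xi$ given $\FF_0$ is not a point mass.
\end{lem}

\begin{proof}
Let $U_j$ be the event that the conditional law of $\xi^{(j)}$ given $\FF_j$ is a point mass. Since $\xi^{(1)}=m_1\xi-1$, we have $U_0\subseteq U_1$ up to a null set. These events have equal probability, so $U_0$ is invariant and has probability $0$ or $1$. In the second case $\xi$ is $\FF_0$-measurable. But $B_k=\lceil M_k\xi\rceil-1$ by \eqref{xi}, so Lemma \ref{basic} would give $hk\le\HH(M_k)=o(k)$.
\end{proof}

For a real random variable $Y$, let $\conc(Y;t)$ be the supremum of $\pr(Y\in I)$ over the closed intervals $I$ of length $t$. The Kolmogorov--Rogozin inequality \cite{Es} states that, for independent $Y_1,\ldots,Y_J$ and $t>0$,
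\be\label{KR}
\conc(Y_1+\cdots+Y_J;t)\ll\Bigl(\sum_{j=1}^J\bigl(1-\conc(Y_j;t)\bigr)\Bigr)^{-1/2},
\ee
with an absolute implied constant. We use it to show that a long sum of copies of $\xi$ rarely falls in a thin set. An \emph{interval of level $i$} is an interval $[a2^{-i},(a+1)2^{-i})$ with $a\in\ZZ$.

\begin{lem}\label{sums}
There are an even integer $J$, a constant $0<c\le1/50$, and events $G_1,G_2,\ldots$, all but finitely many of which occur almost surely, with the following property. Take $J$ independent copies of the chain, and let $S$ be the alternating sum of their values of $\xi$. If $d$ is large and $E$ is a union of at most $2^{0.96d}$ intervals of level $d$, then
\[
\pr\bigl(S\in E,\text{ and $G_d$ occurs for every copy}\bigr)\le2^{-cd}.
\]
\end{lem}

\begin{proof}
Let $\rho>0$ be small. Call an index $j$ \emph{regular} if $m_j\le1/\rho$ and, conditionally on $\FF_j$, we have $\conc(\xi^{(j)};\rho)\le1-\rho$. By Lemma \ref{nondeg}, almost surely the index $0$ is regular for all sufficiently small $\rho$. By dominated convergence we may fix $\rho$ so that
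\be\label{rho}
\E\bigl(3\log m_0\cdot1_{0\text{ is not regular}}\bigr)<1/200 .
\ee

For $i\ge1$ let $\tau_i$ be the least $j$ with $M_j\ge2^i$. This is a stopping time, and $1\le\tau_i\le i$. The number $\xi_i=B_{\tau_i}/M_{\tau_i}$ is $\FF_{\tau_i}$-measurable, and $0<\xi-\xi_i\le2^{-i}$ by \eqref{xi}. Call the level $i$ \emph{regular} if the index $\tau_i$ is regular. In that case $M_{\tau_i}\le2^i/\rho$, so conditionally on $\FF_{\tau_i}$ we have
\be\label{reglevel}
\conc(\xi;\rho^22^{-i})\le1-\rho .
\ee
Let $G_d$ be the event that at most $d/200$ of the levels $i\le d$ fail to be regular. A given $j$ equals $\tau_i$ for at most $1+\log m_j/\log2\le3\log m_j$ values of $i$. Hence, by \eqref{rho} and the ergodic theorem, almost surely $G_d$ occurs for all large $d$.

Let $D$ be a large integer, to be chosen in terms of $\rho$, and put $J=4^D$. For an interval $I$ of level at most $d$, let $N(I)$ be the number of intervals of level $d$ contained in $E\cap I$. For $D\le i\le d$, call an interval $I$ of level $i$ \emph{heavy} if
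\[
N(I)\ge2^{-0.98D}N(I')>0,
\]
where $I'$ is the interval of level $i-D$ containing $I$. Each $I'$ contains at most $2^{0.98D}$ heavy intervals of level $i$. If $x\in E$ and $I_i$ is the interval of level $i$ containing $x$, then
\[
\prod_{i=D}^d\frac{N(I_{i-D})}{N(I_i)}\le\prod_{i=0}^{D-1}N(I_i)\le2^{0.96dD}.
\]
Every factor on the left is at least $1$, and it exceeds $2^{0.98D}$ when $I_i$ is not heavy. So at most $48d/49$ of these $I_i$ are not heavy. For large $d$, at least $d/50$ of them are heavy.

Let $\mathcal G_i$ be the product of the $\sigma$-algebras $\FF_{\tau_i}$ of the $J$ copies, and let $S_i$ be the alternating sum of their values of $\xi_i$. Then $|S-S_{i+2D}|\le J2^{-i-2D}=2^{-i}$. For $D\le i\le d$, let $\mathcal A_i$ be the event that the level $i$ is regular for at least half of the copies and that $S_{i+2D}$ is within $2^{-i}$ of a heavy interval of level $i$. Then $\mathcal A_i\in\mathcal G_{i+2D}$. We claim that
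\be\label{Ai}
\pr(\mathcal A_i\mid\mathcal G_i)\le1/200 .
\ee

Condition on $\mathcal G_i$. The copies remain independent, and we may assume that the level $i$ is regular for at least half of them. The variance of $S$ is at most $J4^{-i}=4^{D-i}$. So, with probability at least $1-1/400$, $S$ is within $20\cdot2^{D-i}$ of its mean. The points of that range which lie within $2^{1-i}$ of a heavy interval of level $i$ can be covered by $O(\rho^{-2}2^{0.98D})$ intervals of length $\rho^22^{-i}$. By \eqref{KR} and \eqref{reglevel}, each of these contains $S$ with probability $O(\rho^{-1/2}2^{-D})$. The left side of \eqref{Ai} is thus at most $1/400+O(\rho^{-5/2}2^{-0.02D})$, and \eqref{Ai} follows on fixing $D$ large enough.

Suppose now that $S\in E$ and that $G_d$ occurs for every copy. At most $d/100$ levels fail to be regular for more than half of the copies. Hence at least $d/50-d/100=d/100$ of the events $\mathcal A_i$ occur. At least $d/(200D)$ of these have $i$ in one residue class modulo $2D$. By \eqref{Ai}, the number of events occurring in a given class is stochastically dominated by a binomial variable with $\lceil d/(2D)\rceil$ trials and success probability $1/200$. Its mean is $d/(400D)+O(1)$, so the lemma follows from Chernoff's bound.
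\end{proof}

From now on $L$ is a large power of $2$, and $o(1)$ refers to $L\to\infty$. Put
\[
b=\lceil(5\log L)/\lambda\rceil,\qquad \pi(u)=\pr(u_b=u).
\]

\begin{lem}\label{decay}
There is a constant $\kappa>0$ such that, for each large $L$, there are a set $\WW$ of words of length $b$ and a set $\LL$, consisting of all but $O(L^{1/2})$ of the primes in $(L,2L]$, with the following properties.
\begin{itemize}
\item[(a)] $\pi(\WW)=1-o(1)$. For $u\in\WW$ we have $\pi(u)>0$ and $M(u)\le L^6$, and $M(u)$ has no prime factor in $\LL$.
\item[(b)] If $R$ is an element of $\LL$ or a product of two distinct elements of $\LL$, then
\[
\sum_M\ \max_{a\not\equiv0\ (\mathrm{mod}\ R)}\ \Bigl|\sum_{u\in\WW,\ M(u)=M}\pi(u)\,e\Bigl(\frac{aB(u)}R\Bigr)\Bigr|\le L^{-\kappa}.
\]
\end{itemize}
\end{lem}

\begin{proof}
By the ergodic theorem, $\log M_b/\log L\to5$ in probability. By Lemma \ref{basic}(b) and Markov's inequality, with probability $1-o(1)$ the variable $M_b$ takes a value whose probability is at least $L^{-o(1)}$. So there is a set $\mathcal M\subseteq[L^4,L^6]$ of $L^{o(1)}$ integers which contains $M_b$ with probability $1-o(1)$.

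Let $G$ be the intersection of the events $G_d$ with $2^d\ge L$, so that $\pr(G)=1-o(1)$. Let $\WW$ consist of the words $u$ with $\pi(u)>0$, $M(u)\in\mathcal M$ and $\pr(G\mid u_b=u)\ge1/2$. Then $\pi(\WW)=1-o(1)$.

Fix $M\in\mathcal M$. For an integer $t$, let $\nu(t)$ be the sum of $\pi(u)$ over the $u\in\WW$ with $M(u)=M$ and $B(u)=t$. Thus
\be\label{nu}
\nu(t)\le2\,\pr(G,\ M_b=M,\ B_b=t).
\ee
Write $\widehat\nu(\alpha)=\sum_t\nu(t)e(\alpha t)$. Let $\omega$ be the image of the $J$-fold product of $\nu$ under the alternating sum. It has mass at most $1$, it is supported in $[-JM,JM]$, and $\widehat\omega=|\widehat\nu|^J$.

The set $E_0=\{t:\omega(t)>M^{-0.95}\}$ has at most $M^{0.95}$ elements. If $J$ copies of the chain all have $M_b=M$, and $t$ is the alternating sum of their values of $B_b$, then $|S-t/M|\le J/M$ by \eqref{xi}. Define $d$ by $2^d\le M<2^{d+1}$. The points within $J/M$ of $E_0/M$ are covered by $O(M^{0.95})$ intervals of level $d$. By \eqref{nu} and Lemma \ref{sums}, for large $L$,
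\[
\omega(E_0)\le2^{J-cd}\le M^{-c/2}.
\]

Let $\omega'$ be the restriction of $\omega$ to the complement of $E_0$, so that $\sum_t\omega'(t)^2\le M^{-0.95}$. The large sieve \cite{Mo} gives
\[
\sum_\alpha|\widehat{\omega'}(\alpha)|^2\ll(JM+L^4)M^{-0.95}\ll M^{0.05},
\]
where $\alpha$ runs over the reduced fractions in $[0,1)$ with denominator at most $4L^2$. Call such a fraction \emph{bad} for $M$ if $|\widehat\nu(\alpha)|^J\ge2M^{-c/2}$. A bad fraction has $|\widehat{\omega'}(\alpha)|\ge M^{-c/2}$. Hence there are $O(M^{0.05+c})=O(L^{0.42})$ of them.

Let $\LL$ be the set of primes in $(L,2L]$ that divide no $M\in\mathcal M$ and no denominator of a fraction that is bad for some $M\in\mathcal M$. This excludes at most $L^{0.42+o(1)}$ primes, and (a) holds. In (b), the reduced denominator of $a/R$ has a prime factor in $\LL$, so $a/R$ is not bad. Each of the $L^{o(1)}$ nonzero terms in (b) is therefore at most $2L^{-2c/J}$, and we may take $\kappa=c/J$.
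\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Information costs and the proof of Theorem \ref{zero}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section 4. Let $\gamma$ be as in Lemma \ref{residues}, and note that $\gamma\le1$. Put
\[
\theta=\gamma/30,\qquad K=\lceil3/\kappa\rceil,\qquad k=Kb.
\]
We view a word $v$ of length $k$ as a concatenation $v_1\cdots v_K$ of words of length $b$, and write $\pi^K(v)=\pi(v_1)\cdots\pi(v_K)$. For $v\in\WW^K$ and $\ell\in\LL$, let
\[
y_\ell(v)\equiv-B(v)/M(v)\pmod\ell
\]
be the residue class that $v$ sends to zero. Our first aim is to show that almost every class occurs with the expected order of probability. The bound on the number of exceptional classes must be very strong, because Lemma \ref{residues} spreads $n_0$ over only a small power of $\ell$ classes.

\begin{lem}\label{relative}
Let $\mu$ be a measure on $\WW^K$ with $\mu\le L^\theta\pi^K$ and with total mass in $[1/2,1]$. Let $\mu_\ell$ be its image under $y_\ell$. Then
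\[
\sum_{\ell\in\LL}\ \sum_{y\bmod\ell}\Bigl(\frac1{4\ell}-\mu_\ell(y)\Bigr)^+\le2L^\theta .
\]
\end{lem}

\begin{proof}
Work in $L^2(\WW^K,\pi^K)$ with the functions $\chi_{\ell,a}(v)=e(ay_\ell(v)/\ell)$, where $\ell\in\LL$ and $1\le a<\ell$. There are at most $2L^2$ of them, each of norm at most $1$. The inner product of two different ones has the form
\[
\sum_{v\in\WW^K}\pi^K(v)\,e\bigl(a'B(v)\overline{M(v)}/R\bigr),
\]
where $R$ is as in Lemma \ref{decay}(b), $R\nmid a'$, and the bar denotes the inverse modulo $R$. By \eqref{MB},
\[
\frac{B(v)}{M(v)}=\sum_{i=1}^K\frac{B(v_i)}{M(v_1)\cdots M(v_i)}.
\]
Once $M(v_1),\ldots,M(v_K)$ are fixed, the sum therefore factors into $K$ sums of the type in Lemma \ref{decay}(b). So the inner product has modulus at most $L^{-\kappa K}\le L^{-3}$.

Every row of the Gram matrix thus has absolute sum at most $2$. It follows that $\sum_{\ell,a}|\langle f,\chi_{\ell,a}\rangle|^2\le2\|f\|^2$ for all $f$. Take $f=\mu/\pi^K$, for which $\|f\|^2\le L^\theta$. If $\alpha$ is the mass of $\mu$, Parseval's identity gives
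\[
\sum_{\ell\in\LL}\ell\sum_{y\bmod\ell}\Bigl(\mu_\ell(y)-\frac\alpha\ell\Bigr)^2\le2L^\theta .
\]
Finally, use the inequality $(t/2-z)^+\le(t-z)^2/(2t)$ with $z=\mu_\ell(y)$ and $t=\alpha/\ell\ge1/(2\ell)$.
\end{proof}

Let $N$ be the power of $2$ with $2k\le N<4k$. Define the set of \emph{forbidden classes}
\[
Z_\ell=\{y\bmod\ell:\ M_jy+B_j\equiv0\ (\mathrm{mod}\ \ell)\text{ for some }1\le j\le N\}.
\]
It is determined by $u_N$. Since every $n_j$ lies in $\Omega$,
\be\label{avoid}
n_0\bmod\ell\ \notin\ Z_\ell .
\ee
Put $g_\ell(y)=\pr(y\in Z_\ell\mid\FF_0)$.

\begin{lem}\label{cover}
There is an $\FF_0$-measurable random variable $\psi\in[0,1]$, with $\E\psi=1-o(1)$, such that all but $O(L^{1-\theta})$ of the primes $\ell\in(L,2L]$ satisfy
\be\label{useful}
\E\sum_{y\bmod\ell}\Bigl(\frac{k\psi}{4\ell}-g_\ell(y)\Bigr)^+\le kL^{2\theta-1}.
\ee
\end{lem}

\begin{proof}
Let $0\le i<k$, and put $j=i+k$ and $v=(m_{i+1},\ldots,m_j)$. Let $\mu^*$ be the conditional law of $v$ given $\FF_i$. By Lemma \ref{basic}(a) and stationarity,
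\[
\E\log\frac{\mu^*(v)}{\pi^K(v)}=K\,\HH(u_b)-hk=o(\log L).
\]
The negative part of the logarithm has mean at most $\E(\pi^K(v)/\mu^*(v))\le1$. So, by Markov's inequality, $\mu^*(v)\le L^\theta\pi^K(v)$ with probability $1-o(1)$. Also $v\in\WW^K$ with probability $1-o(1)$.

Let $\mu$ be the restriction of $\mu^*$ to the words with these two properties. Let $R_i\in\FF_i$ be the event that $\mu$ has mass at least $1/2$ and $M_i\le L^{6K}$. Since $M_i\le M_k$, we have $\pr(R_i)=1-o(1)$ uniformly in $i$. We take
\[
\psi=\frac1k\sum_{i=0}^{k-1}\pr(R_i\mid\FF_0).
\]

To avoid counting a forbidden class twice, put
\[
\Pi_j=M_j\prod_{t=1}^{j-1}B(m_{t+1},\ldots,m_j).
\]
If $\ell\nmid\Pi_j$, then the classes $z_t\equiv-B_t/M_t\pmod\ell$, $1\le t\le j$, are defined and lie in $Z_\ell$. Moreover $z_t\ne z_j$ for $t<j$, because $z_t-z_j\equiv B(m_{t+1},\ldots,m_j)/M_j$ by \eqref{MB}. For fixed $y$, the events $\{\ell\nmid\Pi_j,\ z_j=y\}$ with $k\le j<2k$ are therefore disjoint. Writing $f_{i,\ell}(y)=\pr(\ell\nmid\Pi_j,\ z_j=y\mid\FF_i)$, we get
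\be\label{glower}
g_\ell(y)\ge\sum_{i=0}^{k-1}\E\bigl(f_{i,\ell}(y)\mid\FF_0\bigr).
\ee

Condition on $\FF_i$ and suppose that $R_i$ occurs. At most $6K$ primes $\ell\in\LL$ divide $M_i$. For the others, and for $v\in\WW^K$, the class $z_j=(y_\ell(v)-B_i)/M_i$ is the image of $y_\ell(v)$ under a fixed permutation of $\ZZ/\ell\ZZ$. Also, for $v\in\WW^K$, each of the $j$ factors of $\Pi_j$ lies in $[1,L^{12K}]$. So $\Pi_j$ has at most $24Kk$ prime factors in $\LL$. Imposing the condition $\ell\nmid\Pi_j$ thus removes a total mass of at most $24Kk$ from the measures $\mu_\ell$. By Lemma \ref{relative}, on $R_i$ we have
\[
\sum_{\ell\in\LL}\ \sum_{y\bmod\ell}\Bigl(\frac1{4\ell}-f_{i,\ell}(y)\Bigr)^+\le2L^\theta+6K+24Kk\le3L^\theta
\]
for large $L$. The function $t^+$ is convex and subadditive, so \eqref{glower} yields
\[
\sum_{\ell\in\LL}\E\sum_{y\bmod\ell}\Bigl(\frac{k\psi}{4\ell}-g_\ell(y)\Bigr)^+\le3kL^\theta .
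\]
Hence at most $3L^{1-\theta}$ primes of $\LL$ violate \eqref{useful}.
\end{proof}

Call a prime $\ell\in(L,2L]$ \emph{useful} if it satisfies \eqref{useful}. For such a prime, \eqref{avoid} forces the next $N$ links to carry information about $n_0\bmod\ell$.

\begin{lem}\label{cost}
If $L$ is large enough, the following holds for every useful prime $\ell\in(L,2L]$ and every $\FF_0$-measurable random variable $Y$ with finitely many values. If $\HH(n_0\bmod\ell\mid Y)\ge\frac\gamma2\log\ell$, then
\[
\frac1N\,\II(u_N;\,n_0\bmod\ell\mid Y)\ge\frac\gamma{256\,\ell}.
\]
\end{lem}

\begin{proof}
Write $n=n_0\bmod\ell$, $\bar\psi=\E(\psi\mid Y)$ and $\bar g(y)=\pr(y\in Z_\ell\mid Y)=\E(g_\ell(y)\mid Y)$. By Jensen's inequality, \eqref{useful} holds with $\bar\psi$ and $\bar g$ in place of $\psi$ and $g_\ell$. Let
\[
E_Y=\{y\bmod\ell:\ \bar g(y)<k/(16\ell)\}.
\]
When $\bar\psi\ge1/2$, each $y\in E_Y$ contributes at least $k/(32L)$ to the sum in \eqref{useful}. Thus $\E(|E_Y|1_{\bar\psi\ge1/2})\le32L^{2\theta}$. As $\E\bar\psi=1-o(1)$, we have $|E_Y|\le L^{3\theta}$ with probability $1-o(1)$, uniformly in $\ell$ and $Y$.

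Split according to whether or not both $|E_Y|\le L^{3\theta}$ and $n\in E_Y$. This gives
\[
\frac\gamma2\log\ell\le\HH(n\mid Y)\le\log2+3\theta\log\ell+\bigl(\pr(n\notin E_Y)+o(1)\bigr)\log\ell .
\]
Since $3\theta=\gamma/10$, it follows that $\pr(n\notin E_Y)\ge\gamma/4$ for large $L$.

Now condition on $Y$, and consider the event $n\in Z_\ell$. By \eqref{avoid}, it has probability $0$ under the joint law of $(u_N,n)$. Under the product of the two marginal laws it has probability $t_Y=\E(\bar g(n)\mid Y)$. The relative entropy of the joint law with respect to the product is therefore at least $-\log(1-t_Y)\ge t_Y$. Averaging over $Y$, we obtain
\[
\II(u_N;n\mid Y)\ge\E\,\bar g(n)\ge\frac\gamma4\cdot\frac k{16\ell}\ge\frac{\gamma N}{256\,\ell}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $L$ run through the powers of $2$ that are large enough for the lemmas above. List the useful primes as $\ell_1<\ell_2<\cdots$, and let $N_t$ be the value of $N$ that belongs to $\ell_t$. The $N_t$ are nondecreasing powers of $2$. Put
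\[
Y_t=n_0\bmod\ell_1\cdots\ell_t,\qquad \Phi_t(N)=\frac1N\HH(u_N\mid Y_t),
\]
with $Y_0$ constant. The pair $(Y_t,u_N)$ determines $n_N\bmod\ell_1\cdots\ell_t$. So the chain rule and stationarity give $\Phi_t(2N)\le\Phi_t(N)$, and hence $\Phi_t(N_{t+1})\le\Phi_t(N_t)$. Therefore
\be\label{budget}
\sum_{t\ge1}\frac{\II(u_{N_t};\,n_0\bmod\ell_t\mid Y_{t-1})}{N_t}=\sum_{t\ge1}\bigl(\Phi_{t-1}(N_t)-\Phi_t(N_t)\bigr)\le\Phi_0(N_1)\le\HH(m_0)<\infty .
\ee

Let $\mathcal T$ be the set of $\ell_t$ for which $\HH(n_0\bmod\ell_t\mid Y_{t-1})\ge\frac\gamma2\log\ell_t$. By Lemma \ref{cost} and \eqref{budget}, $\sum_{\ell\in\mathcal T}1/\ell$ converges.

On the other hand, our chain is ergodic, so Lemma \ref{residues} and the chain rule show that, for large $x$,
\[
\gamma\sum_{\ell_t\le x}\log\ell_t\le\sum_{\ell_t\le x}\HH(n_0\bmod\ell_t\mid Y_{t-1})\le\frac\gamma2\sum_{\ell_t\le x}\log\ell_t+\sum_{\ell\in\mathcal T,\ \ell\le x}\log\ell .
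\]
By Lemma \ref{cover} and the prime number theorem, $\sum_{\ell_t\le x}\log\ell_t\sim x$. Hence $\sum_{\ell\in\mathcal T,\,\ell\le x}\log\ell\gg x$ for all large $x$, and $\sum_{\ell\in\mathcal T}1/\ell$ diverges by partial summation. This contradiction proves Theorem \ref{zero}, and with it Theorems \ref{main} and \ref{chains}.
\end{proof}

\end{document}
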